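\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\bar k}
\newcommand{\tgen}{\tau_{\mathrm{gen}}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\ed}{ed}
\newcommand{\edd}[1]{\ed^{[#1]}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{im}
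\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\chr}{char}

\title[Short proofs for the finite-degree profile]{The finite-degree profile of essential dimension: short proofs by eigenvectors and one polynomial relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of parameters of a generic $G$-torsor can be lowered by a finite extension of its base field. Shukla recently proved three theorems on the degree that such an extension must have: a rank--index bound for abelian subgroups, bounds for $\Z/p$, and the optimality of Klein's reduction of the quintic. We give short proofs of all three. The rank--index bound follows by evaluating one homomorphism on two sets of eigenvectors, and needs no ramification theory. The lower bounds for $\Z/p$ and $S_5$ both come from the coefficients of a single irreducible polynomial, as in the classical proof of L\"uroth's theorem. For $\Z/p$ this gives the exact answer: when $p$ is odd and $\chr k\ne p$, the least degree of an extension over which one parameter suffices is $[k(\zeta_p+\zeta_p^{-1}):k]$.
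\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection*{Essential dimension and its profile}
Fix a field $k$, a finite group $G$ and a faithful representation $V\ne0$ of $G$ over $k$. Put $L=k(V)$ and $K=L^G$. The Galois extension $L/K$ is the \emph{generic torsor} $\tgen=\tgen(G)$. For a field $F\supseteq K$, the \emph{essential dimension} $\ed_k(\tgen\otimes_KF)$ is the minimum of $\trdeg_kE$ over the fields $k\subseteq E\subseteq F$ to which the torsor $\tgen\otimes_KF$ descends \cite{BR97,BF03}. Following Shukla \cite{Sh1}, we record its dependence on $[F:K]$ by the \emph{finite-degree profile} and the \emph{jump degrees},
\[
\edd d_k(\tgen)=\min_{[F:K]\le d}\ed_k(\tgen\otimes_KF),\qquad
d_j(\tgen)=\min\{d:\edd d_k(\tgen)\le j\}.
\]

\subsection*{Results}
The main results of \cite{Sh1} are its Theorems~A, B and C. We prove all three, keeping the lettering, and we use no result of that paper. Below, $\rk B$ is the least number of generators of a finite abelian group $B$, and $[F:K]_s$ is the separable degree.

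\begin{thmA}[Theorem~\ref{thm:A}]
Let $A$ be an abelian subgroup of $G$ whose order is invertible in $k$. For each finite extension $F/K$,
\[
\ed_k(\tgen\otimes_KF)\ \ge\ \min\{\rk B:\ B\le A,\ [A:B]\le[F:K]_s\}.
\]
Hence $\edd d_k(\tgen)\ge\min\{\rk B:B\le A,\ [A:B]\le d\}$.
\end{thmA}

The proof in \cite{Sh1} compares decomposition groups in absolute Galois groups. It relies on the conjugation theorem for valuations, on henselisation, and on the structure of wild and tame inertia. We keep the lexicographic valuation used there and need none of this theory. Taking values of eigenvectors defines a homomorphism on a character group. Its image yields algebraically independent elements, and its kernel yields linearly independent elements. These two facts bound the rank and the index.

\begin{thmB}[Theorem~\ref{thm:B}]
Let $p\ne\chr k$ be an odd prime and $\zeta\in\kb$ a root of unity of order $p$. Write $c=\zeta+\zeta^{-1}$ and $m=[k(\zeta):k]$. Then
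\[
d_1(\tgen(\Z/p))=[k(c):k]=\begin{cases}m/2&\text{if $m$ is even,}\\ m&\text{if $m$ is odd.}\end{cases}
\]
\end{thmB}

Theorem~B of \cite{Sh1} is the estimate $\lceil m/2\rceil\le d_1\le[k(c):k]$ in characteristic $0$. The value for odd $m\ge3$ and the case of positive characteristic are posed as problems in \cite[\S10]{Sh1}.

\begin{thmC}[Theorem~\ref{thm:C}]
In characteristic $0$, the profile $\edd d_k(\tgen(S_5))$ takes the value $2$ for $1\le d\le3$, the value $1$ for $4\le d\le119$, and the value $0$ from $d=120$ on. Thus $d_1(\tgen(S_5))=4$.
\end{thmC}

In \cite{Sh1} the last two lower bounds have separate proofs. The one for $\Z/p$ uses a fixed point obtained from decomposition groups, Riemann--Hurwitz, restriction to a generic line, descent of gonality and Castelnuovo's inequality. The one for $S_5$ uses Jacobians and Clifford's theorem. Here both follow from Proposition~\ref{prop:divisor}. If a field $M$ of transcendence degree one lies in a finite extension of $k(V)$, then the relations between $M$ and the coordinates of $V$ are generated by one polynomial. Its coefficients give an invariant divisor of small degree on the curve of $M$. Unless the curve has genus $0$, the group then has a small representation over $k$, and it remains to count the eigenvalues of one element. Both upper bounds come from a hyperplane section of a curve. For $S_5$ the curve is defined over $\Q$, so there is no separate case $\sqrt5\notin k$.

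\subsection*{Relation to earlier work}
Essential dimension relative to a class of extensions, and to covers of bounded degree, is studied by Farb--Kisin--Wolfson \cite{FKW23} and Farb--Wolfson \cite{FW25}. The statements above are Shukla's, apart from the sharpening of Theorem~B. For $d=1$, Theorem~A goes back to Buhler--Reichstein \cite[Thm.~6.1]{BR97}, and Meyer \cite{Mey} proves that case by bounding the rank of a value group. Our estimate for the image is the same argument; what we add is the estimate for the kernel.

The use of the coefficients of a minimal relation is borrowed from the classical proof of L\"uroth's theorem. The version of that theorem in several variables has proofs through Picard varieties \cite{Ig} and field-theoretic proofs \cite{Sam,OS}. In the same way, Proposition~\ref{prop:divisor} is an elementary counterpart of the Abel--Jacobi lemma of \cite[\S6]{Sh1}. That lemma gives an invariant divisor \emph{class} over $\kb$. We obtain an invariant \emph{divisor} over $k$, and this is why the method applies to Theorem~B. For cyclic $p$-groups over an algebraically closed field of characteristic $p$, the sequel \cite{Sh2} already bounds degrees through the action on a linear system, and passes from an invariant class to an invariant divisor by Hilbert~90.

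We claim no new idea in the upper bounds. Lemma~\ref{lem:hyperplane} is a standard twisting argument (compare \cite{DR15} and the twisted conics of \cite[\S9]{Sh1}), and the bound for $\Z/p$ is known \cite{BF03}. The curve used for $S_5$ is the pair of rulings of Klein's quadric \cite{Kl84}; see \cite{Nash} for a modern account.

\subsection*{Roadmap}
Section~\ref{sec:conv} translates descent of the torsor into field theory. Section~\ref{sec:curves} contains the tools concerning curves. Theorems~A, B and C occupy Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}, and Section~\ref{sec:A} can be read directly after Section~\ref{sec:conv}.

\section{Conventions and background}\label{sec:conv}

Groups act on fields by $k$-automorphisms, and composita are formed in a fixed algebraic closure of $L$. We write $x_1,\dots,x_n$ for linear coordinates on $V$, and $x^a=x_1^{a_1}\cdots x_n^{a_n}$ for $a\in\Z^n$.

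\subsection{Standard facts}
Besides basic Galois theory and the elementary theory of divisors on curves, we use the following.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item (Hilbert~90.) If a finite group $H$ acts faithfully on a field $M$ and semilinearly on a finite-dimensional $M$-vector space $U$, then $U=M\otimes_{M^H}U^H$ \cite[X, \S1]{Se}.
\item A Krull valuation of a field extends to every larger field \cite[\S3.1]{EP}.
\item If $G$ acts freely on a quasi-projective variety $Y$, then the quotient $Y/G$ exists and $Y\to Y/G$ is a $G$-torsor \cite[Exp.~V, \S\S1--2]{SGA1}.
\end{enumerate}

\subsection{Extension of constants}\label{ss:const}
Let $k'/k$ be algebraic. Then $L\otimes_kk'=k'(V)$ is a field, and its field of invariants is $K\otimes_kk'=Kk'$. So $\tgen\otimes_KKk'$ is the generic torsor over $k'$. Replacing a finite extension $F/K$ by $Fk'/Kk'$ increases neither the degree nor the separable degree. A descent to $E\subseteq F$ gives a descent to $Ek'\subseteq Fk'$, and $\trdeg_{k'}Ek'=\trdeg_kE$. Lower bounds may therefore be proved after an algebraic extension of $k$.

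\subsection{From torsors to fields}

\begin{definition}
A \emph{compression triple} $(H,N,M)$ consists of a subgroup $H\le G$, a finite field extension $N/L$ with an action of $H$ extending the action on $L$, and an $H$-stable field $k\subseteq M\subseteq N$ on which $H$ acts faithfully.
\end{definition}

\begin{lemma}\label{lem:triple}
For every finite extension $F/K$ there is a compression triple with
\[
\trdeg_kM\le\ed_k(\tgen\otimes_KF)\qquad\text{and}\qquad[G:H]\,[N:L]=[F:K]_s.
\]
\end{lemma}
\begin{proof}
Let $H=\Gal(LF/F)$, viewed in $G$ by restriction, and let $N$ be the separable closure of $L$ in $LF$. It is $H$-stable. The degree formula follows from $|G|\,[N:L]=[LF:K]_s=|H|\,[F:K]_s$.

Write $L\otimes_KF=P\otimes_EF$, where $P$ is a $G$-Galois algebra over a field $E$ with $\trdeg_kE=\ed_k(\tgen\otimes_KF)$. Let $M_1$ be the image of $P$ under the $H$-equivariant surjection $L\otimes_KF\to LF$. It is an $H$-stable domain finite over $E$, hence a field. Since $M_1F=LF$, the action of $H$ on $M_1$ is faithful. Put $M=M_1\cap N$. In characteristic $0$ we have $M=M_1$. In characteristic $\ell>0$ every element of $M_1$ has its $\ell^r$-th power in $M$ for some $r$, so the action on $M$ is still faithful.
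\end{proof}

\section{Invariant divisors and hyperplane sections}\label{sec:curves}

\subsection{The relation between a curve and the coordinates}
In this subsection $k$ is perfect and $(H,N,M)$ is a compression triple with $\trdeg_kM=1$. As a subfield of $N$, the field $M$ is finitely generated over $k$. Let $C$ be the smooth projective curve over $k$ with function field $M$. We allow $C_{\kb}$ to be disconnected. Its components are conjugate over $k$, and we call their common genus the genus of $C$. Degrees and dimensions are taken over $k$.

\begin{proposition}[the invariant divisor]\label{prop:divisor}
There is an $H$-invariant divisor $D$ on $C$ of degree $[LM:L]$ whose linear system has no base points.
\end{proposition}
\begin{proof}
Consider the multiplication map $M\otimes_kk[V]\to N$. Its source is a polynomial ring over $M$ in $n$ variables. Its image has fraction field $LM$, of transcendence degree $n-1$ over $M$. So the kernel is a prime ideal of height one, and it has a generator
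\[
\Phi=\sum_af_a\otimes x^a\qquad(f_a\in M),
\]
unique up to a factor in $M^\times$. The map is equivariant for the diagonal action of $H$, so the line $M\Phi$ is $H$-stable. By (F1) we may take $\Phi$ invariant. Then $(h\otimes1)\Phi=(1\otimes h^{-1})\Phi$ for $h\in H$, which shows that the $k$-span of the $f_a$ is $H$-stable. The divisor
\[
D=-\sum_{P\in C}\bigl(\min_a\ord_Pf_a\bigr)\,P
\]
depends only on this span, so it is $H$-invariant. By construction the $f_a$ are sections of $\OO(D)$ with no common zero.

To find $\deg D$, regard $\Phi$ as a section of the pullback of $\OO(D)$ to the curve $C_L$ and count its zeros. The fibre of $C_L\to C$ over a closed point $P$ is the spectrum of the field $\kappa(P)(x_1,\dots,x_n)$. In a local trivialisation of $\OO(D)$, the value of $\Phi$ there is the polynomial $\sum_af_a(P)x^a$, which is not zero. So all zeros of $\Phi$ lie over the generic point of $C$, and the zero scheme is $\Spec\bigl((M\otimes_kL)/(\Phi)\bigr)$. By localisation, $\Phi$ generates the kernel of $M\otimes_kL\to N$. The image of this map is a domain finite over $L$, so it is the field $LM$. Thus the zero scheme is $\Spec LM$, and $\deg D=[LM:L]$.
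\end{proof}

\begin{corollary}[a small representation]\label{cor:rep}
If $C$ has positive genus, then $H$ has a representation over $k$ of dimension at most $[N:L]$ whose kernel has order at most $[N:L]$.
\end{corollary}
\begin{proof}
Take $W=H^0(C,\OO(D))$, an $H$-stable $k$-subspace of $M$. On a connected curve of positive genus over $\kb$, a divisor of degree $\delta\ge1$ has $h^0\le\delta$; otherwise subtracting $\delta-1$ points would leave a pencil of degree one. The degree of $D$ is positive on each component of $C_{\kb}$, since the components are conjugate. Summing over them gives $\dim_kW\le\deg D\le[N:L]$.

As $|D|$ has positive degree and no base points, there are nonzero $f,f'\in W$ with different divisors. Then $u=f/f'$ is transcendental over $k$. Its poles are bounded by the effective divisor $D+\divv f'$, so $[M:k(u)]\le\deg D$. The kernel of the action on $W$ fixes $k(u)$ and acts faithfully on $M$. Hence its order is at most $\deg D$.
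\end{proof}

\subsection{Cutting a curve by an invariant hyperplane}
Here $k$ is again arbitrary.

\begin{lemma}\label{lem:hyperplane}
Let $U$ be a representation of $G$ over $k$, and let $X\subseteq\PP(U)$ be a $G$-stable reduced closed curve of degree $\delta$, possibly reducible. Suppose that only finitely many points of $X(\kb)$ have a non-trivial stabiliser. Then $d_1(\tgen)\le\delta$.
\end{lemma}
\begin{proof}
Let $X^{\free}\subseteq X$ be the open set where $G$ acts freely. Choose a finite set $\Sigma\subset X(\kb)$ that contains all points outside $X^{\free}$ and meets each irreducible component of $X_{\kb}$. By (F1), the $K$-space $(U^*\otimes_kL)^G$ of invariant linear forms spans $U^*\otimes_kL$. So those that vanish at a given point of $\Sigma$ form a proper subspace. As $K$ is infinite, some invariant form $\lambda$ vanishes at no point of $\Sigma$.

The section $X_L\cap\{\lambda=0\}$ is then a finite $L$-scheme $\Spec R$ of degree $\delta$. It lies in $X^{\free}_L$ and is stable under the diagonal action of $G$. By (F1), $R=L\otimes_KR^G$. Let $F$ be a residue field of $R^G$, so that $[F:K]\le\delta$. We obtain equivariant maps
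\[
\Spec(L\otimes_KF)\longrightarrow\Spec R\longrightarrow X^{\free}.
\]
By (F3), $\tgen\otimes_KF$ is therefore the pullback of the torsor $X^{\free}\to X^{\free}/G$ along a map $\Spec F\to X^{\free}/G$. It descends to the residue field of the image point, which has transcendence degree at most one over $k$.
\end{proof}

\section{Values of eigenvectors: the rank--index theorem}\label{sec:A}

Apart from (F2), we need only one property of valuations, which is immediate from the ultrametric inequality:
\begin{equation}\label{eq:distinct}
\text{a non-empty sum of nonzero elements with pairwise distinct values is nonzero.}
\end{equation}

\begin{theorem}\label{thm:A}
Let $A\le G$ be abelian with $\chr k\nmid|A|$, and let $F/K$ be finite. Then $A$ has a subgroup $B$ with $[A:B]\le[F:K]_s$ and $\rk B\le\ed_k(\tgen\otimes_KF)$.
\end{theorem}

We first prove the corresponding statement for a compression triple.

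\begin{proposition}\label{prop:eigen}
Let $k=\kb$, let $(H,N,M)$ be a compression triple, and let $A\le H$ be abelian with $\chr k\nmid|A|$. Then $A$ has a subgroup $B$ with $[A:B]\le[N:L]$ and $\rk B\le\trdeg_kM$.
\end{proposition}
\begin{proof}
Choose the coordinates $x_i$ to be eigenvectors of $A$. Sending $a$ to the character of $x^a$ defines a homomorphism $\Z^n\to\hat A=\Hom(A,k^\times)$. It is surjective because $V$ is faithful. Let $\Lambda$ be its kernel.

Let $v\colon L^\times\to\Z^n$ be the valuation that sends a polynomial to its lexicographically least exponent. An invariant rational function is a quotient of invariant polynomials, and these involve only invariant monomials. So $v\bigl((L^A)^\times\bigr)\subseteq\Lambda$. Extend $v$ to $N$ in any way, and put $\Gamma=v(N^\times)$ and $\Gamma_0=v\bigl((N^A)^\times\bigr)$. The quotient of two eigenvectors with the same character is invariant, so there is a well-defined homomorphism
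\[
\theta\colon\hat A\to\Gamma/\Gamma_0,\qquad
\theta(\chi)=v(f)+\Gamma_0\quad\text{for any eigenvector $f\in N^\times$ of character $\chi$.}
\]

\emph{The image: use eigenvectors in $M$.} Every $\chi$ has an eigenvector $f_\chi\in M^\times$, by (F1) applied to the action of $A$ on $M$ twisted by $\chi^{-1}$. The values $v(f_\chi)$ generate a subgroup of $v(M^\times)$ that maps onto $\im\theta$. It is finitely generated and torsion-free, so it has a basis $v(y_1),\dots,v(y_r)$ with $y_i\in M^\times$. Distinct monomials in the $y_i$ have distinct values, so the $y_i$ are algebraically independent over $k$ by \eqref{eq:distinct}. Hence
\[
\rk(\im\theta)\le r\le\trdeg_kM.
\]

\emph{The kernel: use monomials.} Let $\chi\in\ker\theta$, and choose a monomial $x^a$ of character $\chi$. Then $a=v(x^a)\in\Gamma_0$, so $a=v(u_\chi)$ for some $u_\chi\in N^A$. The values of the $u_\chi$ are distinct modulo $\Lambda$, so the $u_\chi$ are linearly independent over $L^A$ by \eqref{eq:distinct}. Since $[N:N^A]=|A|=[L:L^A]$, we get
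\[
|\ker\theta|\le[N^A:L^A]=[N:L].
\]

Let $B\le A$ be the annihilator of $\ker\theta$. By duality, $[A:B]=|\ker\theta|$ and $B\cong\hat B\cong\im\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{ss:const} we may assume $k=\kb$. Take the triple of Lemma~\ref{lem:triple} and apply Proposition~\ref{prop:eigen} to $A\cap H$. The resulting subgroup $B$ has $\rk B\le\ed_k(\tgen\otimes_KF)$ and
\[
[A:B]=[A:A\cap H]\,[A\cap H:B]\le[G:H]\,[N:L]=[F:K]_s.\qedhere
\]
\end{proof}

\section{Cyclic groups of odd prime order}\label{sec:B}

In this section $G=\Z/p$ for an odd prime $p\ne\chr k$, and $\zeta$, $c$, $m$ are as in Theorem~B. The Galois group of $k(\zeta)/k$ is the subgroup of order $m$ of the cyclic group $(\Z/p)^\times$, and the stabiliser of $c$ is its intersection with $\{\pm1\}$. So $[k(c):k]$ equals $m/2$ for even $m$ and $m$ for odd $m$.

\begin{theorem}\label{thm:B}
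We have $d_1(\tgen)=[k(c):k]$. For $k=\Q$ this number is $(p-1)/2$.
\end{theorem}

\subsection{The upper bound}
Over $k'=k(c)$, let a generator of $G$ act on $U=k'^{\,2}$ by the companion matrix of $T^2-cT+1=(T-\zeta)(T-\zeta^{-1})$. Each non-trivial element of $G$ has two distinct eigenvalues, so it fixes exactly two geometric points of $\PP(U)$. Apply Lemma~\ref{lem:hyperplane} over $k'$, with $X=\PP(U)$ and $\delta=1$. It shows that $\tgen\otimes_KKk'$ descends to a field of transcendence degree at most one over $k'$, hence over $k$. Therefore $d_1(\tgen)\le[Kk':K]=[k(c):k]$.

\subsection{The lower bound}
Since $\zeta$ is separable over $k$, passing to the perfect closure of $k$ changes neither $m$ nor $[k(c):k]$. By Section~\ref{ss:const} we may thus assume $k$ perfect. Suppose that $\ed_k(\tgen\otimes_KF)\le1$ and that $d=[F:K]$ satisfies
\[
d<[k(c):k]\le m<p.
\]
The triple of Lemma~\ref{lem:triple} then has $H=G$ and $[N:L]\le d$. Let $k_0$ be the algebraic closure of $k$ in $M$. We have
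\begin{equation}\label{eq:k0}
[k_0:k]=[Lk_0:L]\le d<p,
\end{equation}
so $G$ acts trivially on $k_0$. In particular $M\ne k_0$, so $\trdeg_kM=1$. The curve $C$ of $M$ is geometrically connected over $k_0$, and $G$ acts on it by $k_0$-automorphisms.

If $C$ has positive genus, Corollary~\ref{cor:rep} gives a representation of $G$ over $k$ of dimension less than $m$. Its kernel has order less than $p$, so it is faithful. A generator of $G$ then has a primitive $p$-th root of unity as an eigenvalue. This is impossible, since such a root has degree $m$ over $k$.

If $C$ has genus $0$, choose a coordinate $z$ on $C\otimes_{k_0}\kb\cong\PP^1$ and a generator $\sigma$ of $G$ such that $\sigma(z)=\zeta z$. The global vector fields on $C$ form a representation of $G$ over $k_0$, which over $\kb$ has the basis $\partial_z$, $z\partial_z$, $z^2\partial_z$. The trace of $\sigma$ on it is $\zeta^{-1}+1+\zeta$. Hence $c\in k_0$, and \eqref{eq:k0} gives $[k(c):k]\le d$. This contradiction proves Theorem~\ref{thm:B}.\qed

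\section{The symmetric group \texorpdfstring{$S_5$}{S5}}\label{sec:C}

In this section $G=S_5$ and $\chr k=0$.

\begin{theorem}\label{thm:C}
The profile of the generic $S_5$-torsor is
\[
\edd d_k(\tgen)=\begin{cases}2&\text{if }1\le d\le3,\\1&\text{if }4\le d\le119,\\0&\text{if }d\ge120.\end{cases}
\]
\end{theorem}

\subsection{The lower bound}

\begin{proposition}\label{prop:S5lower}
If $[F:K]\le3$, then $\ed_k(\tgen\otimes_KF)\ge2$.
\end{proposition}
\begin{proof}
We may assume $k=\kb$. If the claim fails, Lemma~\ref{lem:triple} gives a triple with $\trdeg_kM\le1$ and $[G:H]\,[N:L]\le3$. The simple group $A_5$ acts trivially on the at most three cosets of $H$, so $A_5\le H$. If $H=A_5$, then $N=L$, and Proposition~\ref{prop:eigen} applied to $(\Z/2)^2\le A_5$ gives $\trdeg_kM\ge2$. So $H=S_5$. As the action on $M$ is faithful, $M\ne k$, and $M$ is the function field of a curve $C$.

A $5$-cycle $\sigma$ is conjugate to $\sigma^2$ in $S_5$. An automorphism of $\PP^1$ of order $5$ is not conjugate to its square: its multipliers at the fixed points are $\omega^{\pm1}$ for a primitive fifth root of unity $\omega$, and those of the square are $\omega^{\pm2}$. So $C$ has positive genus. Corollary~\ref{cor:rep} now gives a representation of dimension at most $3$ whose kernel has order at most $3$. On it $\sigma$ acts non-trivially, and the set of its eigenvalues is closed under squaring. This set therefore contains all four primitive fifth roots of unity, a contradiction.
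\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:S5upper}
We have $d_1(\tgen)\le4$.
\end{proposition}
\begin{proof}
Let $U=\{y\in k^5:\sum y_i=0\}$, and let $Q\subset\PP(U)$ be the smooth quadric surface $\sum y_i^2=0$. Let $X\subset\PP(\bigwedge^2U)$ be the variety of lines on $Q$, in its Pl\"ucker embedding. It is $S_5$-stable and defined over $k$. Over $\kb$ it is the disjoint union of two smooth conics, one for each ruling \cite[Lecture~22]{Ha}. So $X$ is a curve of degree $4$.

A transposition acts on $U$ as an orthogonal reflection, and therefore exchanges the rulings. Hence odd permutations have no fixed points on $X_{\kb}$, and $A_5$ preserves both conics. If $A_5$ acted trivially on one of them, conjugation by a transposition would show that it acts trivially on the other. It would then act trivially on $Q$, hence on $\PP(U)$, which is false. Being simple, $A_5$ acts faithfully on each conic. So only finitely many points of $X(\kb)$ have a non-trivial stabiliser, and Lemma~\ref{lem:hyperplane} applies.
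\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The classical cross-ratio bound states that $\ed_k(\tgen(S_5))\le2$ in characteristic $0$, for every faithful $V$ \cite[Thms.~3.1 and~6.5]{BR97}. With Proposition~\ref{prop:S5lower} it gives the value $2$ for $d\le3$. By Proposition~\ref{prop:S5upper}, the profile is at most $1$ for $d\ge4$. The torsor splits over $L$, so the profile vanishes for $d\ge120$. Conversely, suppose that $\ed_k(\tgen\otimes_KF)=0$. After passing to $\kb$, the triple of Lemma~\ref{lem:triple} has $M=\kb$. This forces $H=1$, and so $[F:K]\ge120$.
\end{proof}

\end{document}
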